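\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\N}{\mathcal N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{Unbinding of Dislocations in a Random Elastic Medium\\ at Every Pinning Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A two-dimensional elastic medium with piecewise parabolic random pinning is studied at zero temperature. We prove that it is unstable to dislocations, however weak the pinning and however large the core energy $E_c$. In a large $L\times L$ sample, a suitably placed pair whose separation is a power of $L$ gains an energy of at least $c\ln^{3/2}L$, with $c$ independent of the pinning strength. At large $E_c$ the dislocation density is at least $\exp(-CE_c^{2/3})$.
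\end{abstract}

Vortex arrays in disordered superconductors and charge-density waves are standard examples of elastic media pinned by impurities. Such a medium can form a Bragg glass only if it stays free of unbound dislocations \cite{GL}. At zero temperature this is a question of energy. A dislocation pair of size $L$ has an elastic cost of order $\ln L$, and one must decide whether a good choice of position recovers more than that from the disorder.

Exact ground-state computations suggest that in two dimensions it does. For a disordered fully-packed loop model, Zeng, Leath and Fisher \cite{ZLF} found an optimal pair energy consistent with $-\ln^{3/2}L$. Zeng and Leath \cite{ZL} fitted the dislocation density to $\exp[-(E_c/E_0)^\alpha]$ with $\alpha=0.74(3)$. The instability was also seen in matching and solid-on-solid models \cite{Mid,PR}. All these models are strongly pinned, whereas the stability of a Bragg glass has to be decided at weak pinning, as Le Doussal and Giamarchi stressed \cite{LG}. The analytic arguments \cite{ZLF,LG} predict the power $3/2$ and $\alpha=2/3$, but they rely on replacing the pinning by a Gaussian random stress. The rigorous Imry--Ma bounds \cite{AW} concern the magnetization rather than dislocations. We know of no published proof of the instability.

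In this article we prove it at every pinning strength (Theorems 1 and 2). The proof has three steps. (1) The medium is mapped to a nonplanar network whose ground state can be sampled with a random spanning tree. (2) A slow modulation of the tree weights, which costs an entropy of order $\ln L$, raises the energy of a dislocation by order $\ln^{3/2}L$, and an exact symmetry makes the opposite fluctuation equally likely. (3) The tree leaves many holes in which such fluctuations occur independently.

\paragraph{Models}
We work on the torus $(\Z/L\Z)^2$ with independent phases $\gamma_x$, uniform on $[0,1)$. A \emph{form} is a real function on oriented edges that changes sign under reversal. For real heights $h$ and an integer form $a$ on the nearest-neighbor bonds, let
\begin{equation}
H(h,a)=\frac12\sum_b(\nabla h+a)_b^2+\frac u2\sum_x{\rm dist}(h_x-\gamma_x,\Z)^2,
\qquad U(a)=\min_hH(h,a).\label{H}
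\end{equation}
This is a lattice version of the charge-density-wave Hamiltonian of Ref.~\cite{ZL}, with unit stiffness and period, and with the cosine replaced by its piecewise parabolic (Villain) form. The pinning strength $u>0$ is arbitrary. The limit $u\to\infty$ is the model of Ref.~\cite{PR}.

The Burgers charge of a plaquette is $m={\rm curl}\,a$. Adding an integer gradient to $a$ leaves $U$ unchanged. A \emph{pair of separation $\xi$} is the form equal to $1$ on the $\xi$ bonds crossed by a straight lattice cut, and to $0$ elsewhere. Its defect energy is $E_d=U(a)-U(0)$. When dislocations are free to form, the ground state minimizes $U(a)+E_c\sum|m|$, and their density is $\rho=L^{-2}\sum|m|$.

Write $a=\beta+\nabla\theta$ with $\beta$ divergence-free, and let $\|\cdot\|_0$ be the Euclidean norm on bonds. Let $p$ be the transition operator of simple random walk and $\Delta=4(1-p)$. Shift $h$ by $\theta$, as in the usual statistical tilt symmetry \cite{STS}, and minimize over $h$ with the wells held fixed. This gives
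\begin{gather}
U(a)=\tfrac12\|\beta\|_0^2+F_\infty(\gamma+\theta),\qquad
F_\infty(\gamma)=\min_{n\ {\rm integer}}\tfrac12\big(\gamma+n,A_\infty(\gamma+n)\big),\label{U}\\
A_\infty=\frac{u\Delta}{u+\Delta}=\sum_{k\ge1}q_k(1-p^k),\qquad
q_k=4(1-z)^2z^{k-1},\quad z=\frac4{4+u}.\nonumber
\end{gather}
Note that $\sum kq_k=4$ and $U(0)\le L^2$.

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line. We fix an integer $\xi$, larger than an absolute constant, with $\ln\xi\ge1/u$. We put
\[
R=\xi^8,\qquad \ell=\lceil\ln^3\xi\rceil,\qquad \varepsilon=e^{-(\ln^2\xi)/6},\qquad \Lambda(r)=[-r,r]^2,
\]
and assume $L\ge R^2$. Let $A$ be the series for $A_\infty$ restricted to $k\le\ell$. We have $1-p^k\le k(1-p)$, $A_\infty\ge u\Delta/(u+8)$ and $\sum_{k>\ell}kq_k\le4(\ell+1)z^\ell$. Hence, as functions of $p\in[-1,1]$,
\begin{equation}
(1-\varepsilon)A_\infty\le A\le A_\infty\le\Delta.\label{A}
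\end{equation}

The operator $A$ is the Laplacian of the following network $\N$. Every lattice walk $e$ of $k$ steps, $1\le k\le\ell$, is an edge between its endpoints, with conductance $w_e=\frac12q_k4^{-k}$. Loops and parallel edges are kept. We set $\ip{\omega}{\omega'}=\sum_ew_e\omega_e\omega'_e$, with norm $\|\cdot\|$.

A form on bonds lifts to $\N$ by summation along walks. The sum of a divergence-free $\beta$ along simple random walk is a martingale. Its lift is therefore orthogonal to gradients, and $\|\beta\|^2=\frac14\sum_{k\le\ell}kq_k\|\beta\|_0^2$. Consequently $\|\omega\|\le\|\omega\|_0$ for every lifted form, and
\begin{equation}
(1-\varepsilon)U(a)\le\min_{n\ {\rm integer}}\tfrac12\|\nabla(\gamma+n)+a\|^2\le U(a).\label{trunc}
\end{equation}

We need some consequences of the standard estimates for the lattice Green function \cite{LL}. Since $A_\infty^{-1}=\Delta^{-1}+1/u$, the effective resistance in $\N$ between sites at distance at most $R^2$ is at most $C\ln\xi$, on a torus of any size or on $\Z^2$. On $\Z^2$, half the resistance between $0$ and $x$ is a function $v$ with
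\begin{equation}
Av=-\delta_0,\qquad v(0)=0,\qquad v(x)=\frac{\ln|x|}{2\pi}+\frac1u+O(1)\quad(1\le|x|\le R^2).\label{v}
\end{equation}
For a pair with one dislocation next to the origin, $\|\beta\|_0^2\le C\ln\xi$. On a bond $b$ at $x$,
\begin{equation}
\beta_b=\pm\frac{x^\perp\cdot b}{2\pi|x|^2}+O(|x|^{-2}+\xi^{-1})\qquad(2\le|x|\le\xi/2).\label{beta}
\end{equation}
Choosing $\theta$ with mean zero, we also have $|\theta|\le C\xi/|x|$ and $|\nabla\theta|\le C\xi/|x|^2$ for $|x|\ge2\xi$. Multiplying by a dyadic partition of unity gives a \emph{far field} $g$ such that $\theta-g$ is supported in $\Lambda(\xi^6)$ and
\begin{equation}
g=\sum_{k\ge0}g_k,\qquad |{\rm supp}\,g_k|\le Cr_k^2,\qquad\|\nabla g_k\|\le C\xi/r_k,\qquad r_k=2^k\xi^6.\label{g}
\end{equation}
In particular $\|\nabla g\|\le C\xi^{-5}$.

\paragraph{Algorithms}
We do not compute the ground state for given disorder, but sample it directly. Standard facts on networks and spanning trees are taken from Ref.~\cite{LP}.

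Consider any finite connected network with independent uniform phases. Let $\Pi$ be the orthogonal projection onto gradients and $F(\gamma)=\min_n\frac12\|\nabla(\gamma+n)\|^2$. The minimizing strain $\eta=\nabla(\gamma+n)$ is uniformly distributed on the Voronoi cell $\mathcal V$ of the lattice of integer gradients. For an integer form $a$, with $\nabla\theta=\Pi a$ and $\beta=a-\Pi a$, the defect energy is
\begin{equation}
E(\eta)=\min_{\psi}\big[\ip\eta\psi+\tfrac12\|\psi\|^2\big]=\tfrac12\|\beta\|^2+F(\gamma+\theta)-F(\gamma).\label{E}
\end{equation}
Here $\psi$ ranges over $a$ plus integer gradients. Call a form $j$ \emph{feasible} if all $|j_e|\le\frac12$. Then $j_e\psi_e+\frac12\psi_e^2\ge0$ for integer $\psi_e$, so
\begin{equation}
\ip{\Pi j}\psi+\tfrac12\|\psi\|^2\ge\ip{\Pi j-j}\psi=-\ip j\beta.\label{flow}
\end{equation}
Taking $a=0$ shows that $\Pi j\in\mathcal V$. For general $a$, \eqref{flow} is a lower bound on $E(\Pi j)$.

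Let $T$ be a spanning tree chosen with probability $w(T)/Z$, where $w(T)=\prod_{e\in T}w_e$. For $e\notin T$, let $\Gamma_e$ be the cycle in $T\cup\{e\}$, oriented along $e$. Write $\omega(\Gamma)$ for the sum of a form around a cycle. The following lemma is a probabilistic reading of known descriptions of $\mathcal V$ as a zonotope \cite{cut} and of its tilings by spanning trees \cite{tile}.

\begin{lemma}\label{sample}
Fix a form $\omega$ that is nonzero on every cycle. Given $T$, take $j_e$ independent and uniform on $[-\frac12,\frac12]$ for $e\in T$, and put $j_e=-\frac12\,{\rm sgn}\,\omega(\Gamma_e)$ for $e\notin T$. Then $\Pi j$ is uniform on $\mathcal V$.
\end{lemma}

\begin{proof}
Let $\omega^T$ be the form that vanishes on $T$ and equals $\omega(\Gamma_e)$ elsewhere. It differs from $\omega$ by a gradient. If $j'$ is feasible and $\Pi j'=\Pi j$, then
\[
\ip\omega{j'-j}=\sum_{e\notin T}w_e\,\omega(\Gamma_e)(j'_e-j_e)\ge0.
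\]
Equality forces $j'=j$ off $T$, and hence everywhere, since a tree carries no divergence-free form. So $j$ is the unique feasible minimizer of $\ip\omega\cdot$ with the given projection. The images of different trees therefore overlap in zero volume.

Use the coordinates $\ip\eta{\nabla\delta_x}$, with one site $x$ omitted. The image of $T$ has volume $w(T)$. The volume of $\mathcal V$ is the covolume of the lattice, which is $Z$ by the matrix-tree theorem. Thus the images fill $\mathcal V$, with the right probabilities.
\end{proof}

Give each unoriented cycle the weight $\mu(\Gamma)=w(\Gamma)Z_\Gamma/Z$, where $Z_\Gamma$ is the tree sum after contracting $\Gamma$. For any function $f$ of oriented cycles that is odd under reversal, grouping the graphs $T\cup\{e\}$ by their cycle gives
\begin{equation}
\E\sum_{e\notin T}w_e\omega_ef(\Gamma_e)=\sum_\Gamma\mu(\Gamma)\,\omega(\Gamma)f(\Gamma).\label{cyc}
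\end{equation}
It follows that $\E\,\omega^T$ is orthogonal to gradients, and so equals $\omega-\Pi\omega$. This yields the classical identity
\begin{equation}
\sum_\Gamma\mu(\Gamma)\,\omega(\Gamma)^2=\|\omega-\Pi\omega\|^2\le\|\omega\|^2.\label{kirch}
\end{equation}

We now return to $\N$. To \emph{wire} a set of sites is to merge them into a single root. At a ground state $|\ip\eta{\nabla\delta_x}|\le\frac12A(x,x)\le2$, so changing the phase of one unwired site changes $F$ by at most $2$. The same is true of $F_\infty$. The next bound combines this with a shift of the disorder, as in Ref.~\cite{DEHP}.

\begin{lemma}\label{linear}
In $\N$, possibly with some sites wired, let $f$ be a fixed function supported on $k$ unwired sites. Then
$\PP\big(|\ip\eta{\nabla f}|>t\,k^{1/4}\|\nabla f\|\big)\le4e^{-ct^4}$ for all $t>0$.
\end{lemma}

\begin{proof}
We have $F(\gamma+yf)\le F(\gamma)+y\ip\eta{\nabla f}+\frac12y^2\|\nabla f\|^2$. On the stated event, one of $y=\pm tk^{1/4}/\|\nabla f\|$ therefore lowers $F$ by $\frac12t^2\sqrt k$. Given the phases off the support of $f$, the variables $F(\gamma+yf)$ and $F(\gamma)$ have the same law. Apply McDiarmid's bounded-difference inequality to each.
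\end{proof}

The holes in the tree are produced with Wilson's algorithm \cite{Wilson}, started from successively finer nets as in Schramm's work \cite{Schramm}.

\begin{lemma}\label{hole}
There is an absolute constant $K$ with the following property. Condition on which edges with no endpoint in $\Lambda(KR)$ belong to $T$. Then, with probability at least $\xi^{-C}$, no path of $T$ with both ends outside $\Lambda(3R)$ meets $\Lambda(\xi^6)$.
\end{lemma}

\begin{proof}
Contract the revealed edges that are in $T$ and delete the other revealed edges. The rest of $T$ is the random spanning tree of a network with at most $CR^2$ vertices. Generate it from the root $o=(R,0)$ by starting random walks from a list of vertices, stopping each on the current tree, and adding its loop erasure. We use continuous time, with the conductances as jump rates. Call a walk \emph{good} if it stops before reaching $\Lambda(\xi^6)$. Our list will include every vertex outside $\Lambda(3R)$, so it suffices that all walks be good.

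We first show that a walk started outside $\Lambda(R/2)$ is good with probability at least $c$. By \eqref{v}, the function
\[
\Psi(x)=v(x-o)-\tfrac12v(x)-\frac{\ln R}{4\pi}-\frac1{2u}
\]
is superharmonic except at $o$. For $x\ne0,o$ it equals $\frac1{2\pi}\ln\big(|x-o|/\sqrt{R|x|}\big)+O(1)$. Thus $\Psi\le M$ on $\Lambda(4R)\setminus\Lambda(R/2)$ for an absolute constant $M$. For $K$ large, $\Psi>M$ on $\Lambda(2KR)\setminus\Lambda(KR/2)$.

Replace $\Psi$ by $\min(\Psi,M)$ outside $\Lambda(3R)$, and by $M$ outside $\Lambda(KR)$. The result is superharmonic off $o$ on the contracted network. It is at most $M$ at the starting point, at least $\frac1{2\pi}\ln\xi-C$ on $\Lambda(\xi^6)$, and at least $-C\ln\xi$ at $o$. By optional stopping, the walk reaches $o$ before $\Lambda(\xi^6)$ with probability at least $c$.

Next let $d_i=\lceil2^{-i}R/\sqrt{\ln\xi}\rceil$ and $R_i=3R-2^{1-i/2}R$. Let $I$ be the first integer with $2^{I/2}\ge\ln^2\xi$. At stage $i=0,\dots,I$, list the points of $d_i\Z^2$ in $\Lambda(3R)\setminus\Lambda(R_i)$. There are at most $C4^i\ln\xi$ of them. At stage $I+1$, list all vertices outside $\Lambda(3R)$.

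A bad walk of stage $i+1$ must cross $\Lambda(R_{i+1})\setminus\Lambda(R_i)$. From the middle of this annulus it must travel a distance $cR2^{-i/2}$ without hitting $d_i\Z^2$. The commute-time identity on the torus of side $d_i$ bounds the mean hitting time of $d_i\Z^2$, from any point, by $Cd_i^2\ln\xi\le CR^24^{-i}$. So the probability of no hit by time $t=R^22^{-3i/2}$ is at most $C\exp(-c2^{i/2})$. Each coordinate of the walk is a martingale with jumps at most $\ell$ and variance rate at most $2$. Bernstein's inequality therefore gives the same bound for covering that distance by time $t$.

Hence the walk is good with conditional probability at least $\max(c,1-b_i)\ge e^{-Cb_i}$, where $b_i=C\exp(-c2^{i/2})$. All walks are good with probability at least
\[
\exp\Big[-C\ln\xi-C\sum_{i<I}4^ib_i\ln\xi-CR^2b_I\Big]\ge\xi^{-C}.\qedhere
\]
\end{proof}

Finally, we need cycles of large area on every scale. Moments of the area are known for planar graphs \cite{KK}, but cycles of $\N$ can cross themselves, and their signed area could cancel. Let $\sigma(\Gamma)$ be the signed area of the closed lattice walk traced by $\Gamma$. Write $\Gamma\subset S$ if its vertices lie in $S$.

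\begin{lemma}\label{area}
Let $S$ be a square of $s\times s$ sites, with $\xi^{1/32}\le s\le\xi$. Suppose that a connected network has the same edges at $S$ as $\N$, with conductances between $\frac12\tau w_e$ and $2\tau w_e$ on those edges. Then
\[
\sum_{\Gamma\subset S}\mu(\Gamma)\min\big(1,\sigma(\Gamma)^2/s^4\big)\ge c\tau.
\]
\end{lemma}

\begin{proof}
By scaling, take $\tau=1$. The ratio $Z_\Gamma/Z$ is a product of effective resistances, so wiring the complement of $S$ can only decrease $\mu(\Gamma)$. We wire it. Denote the conductances by $\tilde w$, the Dirichlet Laplacian on $S$ by $\tilde A$, and the resistance from $\Gamma$ to the root by $\mathcal R(\Gamma)$. The matrix-tree theorem gives $\tilde w(\Gamma)\det(\tilde A^{-1}|_\Gamma)=\mu(\Gamma)\mathcal R(\Gamma)$.

Let $\tilde A_B$ be $\tilde A$ in a magnetic field of flux $B$ per plaquette, with phases accumulated along the walks. Forman's formula \cite{Forman} states that
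\[
\frac{\det\tilde A_B}{\det\tilde A}=\sum_{\{\Gamma_i\}}\det\big(\tilde A^{-1}|_{\cup\Gamma_i}\big)\prod_i\tilde w(\Gamma_i)\big(2-2\cos B\sigma(\Gamma_i)\big),
\]
summed over families of vertex-disjoint cycles in $S$, including the empty one. By Fischer's inequality, each determinant on the right is at most the product of those for the separate cycles. Hence
\begin{equation}
\sum_{\Gamma\subset S}\mu\,\mathcal R\,(2-2\cos B\sigma)\ge\ln\frac{\det\tilde A_B}{\det\tilde A}
=\int_0^\infty\big({\rm tr}\,e^{-t\tilde A}-{\rm tr}\,e^{-t\tilde A_B}\big)\frac{dt}t.\label{forman}
\end{equation}
The integrand is nonnegative by the diamagnetic inequality.

To bound the integral, let $X,Y$ be the magnetic translations on $\Z^2$, with $XY=e^{iB}YX$. For a unit vector $f$, put $\mathcal E=\|(X-1)f\|^2+\|(Y-1)f\|^2$. Then
\[
\mathcal E\ge\big|\big(f,[X-1,Y-1]f\big)\big|\ge2\sin(B/2)\big(1-\sqrt{2\mathcal E}\big).
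\]
So the magnetic version of $\Delta$ is at least $B/2$ for small $B>0$. If also $B\le u$, \eqref{A} gives $\tilde A_B\ge B/8$.

The lowest eigenvalue of $\tilde A$ is at most $40/s^2$, again by \eqref{A}. The Fourier symbol of $A$ is at least $c\min(|k|^2,u)$, so ${\rm tr}\,e^{-s^2\tilde A}\le s^2e^{-s^2A/2}(0,0)\le C$. Take $B=K_1/s^2$. For $2s^2\le t\le3s^2$, the difference of traces is then at least $e^{-120}-Ce^{-K_1/8}$. With $K_1$ a large absolute constant, the right side of \eqref{forman} is at least $c$.

It remains to remove the factor $\mathcal R$. Let $d(\Gamma)$ be $\ell$ plus the diameter of its vertex set in the maximum norm. We claim that
\[
\mathcal R(\Gamma)\le C\ln(4s/d).
\]
If $d\le\sqrt s$, this follows from the resistance bound $C\ln\xi$. Otherwise $\Gamma$ has $k\ge cd/\ell$ vertices with $|x_i-x_{i'}|\ge\ell|i-i'|$. Send a unit current from the uniform distribution on these vertices to its translate by $(2s,0)$. By \eqref{v}, its energy is at most $C\ln(4s/d)+Ck^{-1}\ln\xi$. Thomson's principle gives the claim.

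For $\ell\le r\le4s$, take $C(s/r)^2$ squares of side $Cr$ such that every cycle with $d\le r$ is traced inside one of them. In each square, $\sigma$ is the circulation of a form of size at most $Cr$ per bond. By \eqref{kirch}, $\sum_{d\le r}\mu\sigma^2\le Cs^2r^2$. Summing over dyadic $r$ gives $\sum\mu\mathcal R^2\sigma^2\le Cs^4$.

Now $2-2\cos B\sigma\le C\min(1,|\sigma|/s^2)\,|\sigma|/s^2$. The Cauchy--Schwarz inequality applied to the left side of \eqref{forman} finishes the proof.
\end{proof}

\paragraph{Analytical results}
We begin with a single pair, whose core energy is left out of $E_d$.

\begin{theorem}
There are absolute constants $c,C,\kappa>0$ with the following property. Let $u>0$, $\ln L\ge C(1+1/u)$ and $\xi=\lfloor L^\kappa\rfloor$. With probability at least $1-e^{-\xi}$, some pair of separation $\xi$ has
\[
E_d\le-c\ln^{3/2}L.
\]
\end{theorem}

Thus no finite core energy prevents pairs of arbitrarily large separation from lowering the energy. The main step concerns a fixed pair at the origin, in a wired domain of arbitrary shape.

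Let $\Lambda(\xi^6)\subset D\subset\Lambda(3R)$. Wire the complement of $D$ and discard the resulting loops at the root. Primes refer to this network, and its forms are extended by zero to $\N$. Then $\Pi'$ is the projection onto gradients of functions supported in $D$. Since $\theta-g$ is such a function,
\begin{equation}
\beta'-\beta=(1-\Pi')\nabla\theta=(1-\Pi')\nabla g,\qquad\|\beta'-\beta\|\le C\xi^{-5}.\label{close}
\end{equation}

\begin{lemma}\label{tail}
Uniformly in $D$, $\ \PP\big(E'\le-c\ln^{3/2}\xi\big)\ge\xi^{-C}$.
\end{lemma}

\begin{proof}
Let $\lambda=(\ln\xi)^{-1/2}$ and $\phi(x)=\lambda\ln(\xi^{1/2}/|x|)$ for $\xi^{1/4}\le|x|\le\xi^{1/2}$. Extend $\phi$ continuously by constants inside and outside this annulus. Then $\|\nabla\phi\|^2\le C$. Let $\phi_e$ be the mean of $\phi$ at the ends of $e$, and put
\[
\omega_e=e^{-\phi_e}\beta'_e.
\]
Sample $(T,j)$ by Lemma \ref{sample}, using a perturbation of $\omega$ that is nonzero on all cycles and preserves the nonzero signs. Call this law $P$. Let $Q$ be the law obtained when $T$ is drawn with conductances $w_ee^{\phi_e}$, the rule for $j$ being unchanged. Under both laws we set $\eta'=\Pi'j$, with the original projection.

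\emph{Cost of the modulation.} The density $dQ/dP$ is proportional to $e^Y$, where $Y=\sum_{e\in T}\phi_e$. Let $w_{xy}$ be the total conductance between $x$ and $y$, and let $G=(A|_D)^{-1}$. The Laplacian with conductances $w_ee^{t\phi_e}$ is $e^{t\phi/2}(A+V_t)e^{t\phi/2}$, where
\[
V_t(x)=\sum_yw_{xy}\big(e^{t(\phi(y)-\phi(x))/2}-1\big).
\]
By the matrix-tree theorem,
\[
J(t):=\ln\E_Pe^{tY}=t\sum_x\phi(x)+\ln\det(1+GV_t)\le t\sum_x\phi(x)+\sum_xG(x,x)V_t(x).
\]
The two sides agree to first order at $t=0$. Also $J(1)\ge J'(0)$ by convexity, $G(x,x)\le C\ln\xi$, and $\phi$ changes by at most $1$ across an edge. Therefore
\begin{equation}
\ln\E_P(dQ/dP)^2=J(2)-2J(1)\le C\ln\xi\,\|\nabla\phi\|^2\le C_1\ln\xi.\label{cost}
\end{equation}
We may take $C_1\ge1$.

\emph{Shift of the defect energy.} Let $\mu_\phi$ be the cycle weight of the modulated network. By \eqref{flow}, and by \eqref{cyc} applied in that network,
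\begin{equation}
\E_QE'\ge-\E_Q\ip j{\beta'}=\tfrac12\sum_\Gamma\mu_\phi(\Gamma)\,|\omega(\Gamma)|.\label{gain}
\end{equation}

For each power of two $s\in[\xi^{1/32},\xi^{1/16}]$, tile the plane by squares $S$ of side $s$. Keep those whose center $x_0$ has $r=|x_0|\in[2\xi^{1/4},\frac12\xi^{1/2}]$, and write $\phi_0=\phi(x_0)$. A cycle $\Gamma\subset S$ encloses no dislocation, so $\beta'(\Gamma)=0$ and
\[
\omega(\Gamma)=e^{-\phi_0}\sum_{e\in\Gamma}(e^{\phi_0-\phi_e}-1)\beta'_e.
\]
Let $\bar e$ be the midpoint of the ends of $e$, and $\vec e$ their difference. By Taylor expansion and \eqref{beta},
\begin{align*}
e^{\phi_0-\phi_e}-1&=\lambda\,x_0\cdot(\bar e-x_0)/r^2+O(\lambda s^2/r^2),\\
\beta_e&=\pm\,x_0^\perp\cdot\vec e/(2\pi r^2)+O(\ell s/r^2+\ell/\xi).
\end{align*}
The product of the leading terms sums to $\pm\lambda/(2\pi r^2)$ times the signed area of the polygon through the vertices of $\Gamma$. Replacing a straight side by its walk changes that area by $O(\ell^2)$. Thus
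\[
|\omega(\Gamma)|=y_S\,\frac{|\sigma(\Gamma)+\zeta(\Gamma)|}{s^2},\qquad y_S=\frac{e^{-\phi_0}\lambda s^2}{2\pi r^2},
\]
where $\zeta$ is a form on the edges within $S$ satisfying
\[
|\zeta_e|\le C\big(\ell^2+\ell s^2/r+\ell sr/\xi+sr\,|\beta'_e-\beta_e|\big).
\]
The first three terms are $o(s)$ as $\xi\to\infty$, and these edges have total conductance at most $2s^2$. Together with \eqref{close}, this gives $\|\zeta\|^2=o(s^4)$. By \eqref{kirch}, $\sum_{\Gamma\subset S}\mu_\phi\zeta(\Gamma)^2=o(e^{\phi_0}s^4)$.

Apply Lemma \ref{area} with $\tau=e^{\phi_0}$, and use $\min(1,(x+y)^2)\ge\frac12\min(1,x^2)-y^2$. We obtain
\begin{equation}
\sum_{\Gamma\subset S}\mu_\phi(\Gamma)\min\big(y_S,\omega(\Gamma)^2/y_S\big)\ge c\lambda s^2/r^2.\label{box}
\end{equation}
A given cycle lies in at most one square of each size. Among those squares, $y_S/s^2$ varies by a bounded factor. The sum of the minima over them is therefore at most $C|\omega(\Gamma)|$. For each $s$, the sum of $s^2/r^2$ over the squares is at least $c\ln\xi$, and there are at least $c\ln\xi$ values of $s$. Summing \eqref{box} and using \eqref{gain},
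\begin{equation}
\E_QE'\ge c\lambda\ln^2\xi=c_1\ln^{3/2}\xi.\label{mean}
\end{equation}

\emph{Reflection.} Put $E_{ela}=\frac12\|\beta'\|^2$, which is at most $C\ln\xi$. The function $F'$ is even and periodic. The map $\gamma\mapsto-\gamma-\theta'$ preserves the disorder law and exchanges the last two terms of \eqref{E}. So, under $P$, the law of $E'$ is symmetric about $E_{ela}$.

By \eqref{E}, $E'$ is also a concave function on the convex body $\mathcal V'$. The Brunn--Minkowski inequality shows that $\pi(t)=P(E'\ge E_{ela}+t)$ is log-concave, and $\pi(0)\ge\frac12$.

Let $t_0=\frac14c_1\ln^{3/2}\xi$, and suppose that $\pi(t_0)\le\frac12\xi^{-C_1}$. Log-concavity gives $\pi(kt_0)\le\xi^{-C_1k}$ for $k\ge1$. By \eqref{cost} and Cauchy--Schwarz,
\[
Q(E'\ge E_{ela}+kt_0)\le\xi^{-C_1(k-1)/2}.
\]
Summing over $k$ gives $\E_QE'\le E_{ela}+3t_0$, which contradicts \eqref{mean}. Hence $\pi(t_0)>\frac12\xi^{-C_1}$. By symmetry, the same bound holds for $P(E'\le E_{ela}-t_0)$.
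\end{proof}

We next combine many such domains in one sample.

\begin{lemma}\label{many}
There is an absolute constant $C_2$ such that the following holds for $L\ge\xi^{C_2}$, with probability at least $1-e^{-\xi}$. There are at least $L^2\xi^{-C_2}$ disjoint pairs $a_i$ of separation $\xi$ such that any $k$ of them satisfy
\[
U\Big(\sum a_i\Big)-U(0)\le-ck\ln^{3/2}\xi+2\varepsilon L^2.
\]
\end{lemma}

\begin{proof}
Sample the strain $\eta=\Pi j$ of $\N$ by Lemma \ref{sample}, with any admissible $\omega$. Choose $N\ge cL^2/R^2$ centers at least $3KR$ apart in the maximum norm. Let $\Lambda_i(r)$ be the boxes around them, and place a pair $a_i$ at each center.

Let $\mathcal T$ be the smallest subtree of $T$ containing all sites outside $\bigcup_i\Lambda_i(3R)$. Let $D_i$ be the set of sites of $\Lambda_i(3R)$ not in $\mathcal T$. Call $i$ a \emph{hole} if $D_i\supset\Lambda_i(\xi^6)$. The event of Lemma \ref{hole} at center $i$ implies this, and it depends only on edges with an endpoint in $\Lambda_i(3R)$. So the number of holes stochastically dominates a binomial variable with parameters $N$ and $\xi^{-C}$.

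Given $\mathcal T$, the rest of $T$ is the random spanning tree of $\N$ with the sites of $\mathcal T$ wired. No edge joins two different $D_i$, so this tree splits into independent trees, one for each wired domain. Subtract a gradient from $\omega$ to make it vanish on $\mathcal T$. The rule for $j$ in each domain is then exactly the rule of Lemma \ref{sample} for that domain. Thus the strains $\eta_i'=\Pi_i'j=\Pi_i'\eta$ are conditionally independent, and each is uniform on its own Voronoi cell.

By Lemma \ref{tail}, the number of holes with $E_i'\le-c\ln^{3/2}\xi$ dominates a binomial variable with parameters $N$ and $\xi^{-C_3}$, for an absolute $C_3$. It is at least $\frac12N\xi^{-C_3}$, except with probability $\exp(-N\xi^{-C_3}/8)$.

We must compare $E_i'$ with the energy in the whole sample. Fix a hole and drop its index. Let $\psi$ attain the minimum in \eqref{E} for the wired domain. The form $\eta-\eta'$ is a gradient on $\N$, and it is orthogonal to gradients of functions supported in $D$. Hence
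\[
\ip\eta\psi+\tfrac12\|\psi\|^2-E'=\ip{\eta-\eta'}{a}=\ip{\eta-\eta'}{\nabla g}=\ip\eta{\nabla g}-\ip{\eta'}{\Pi'\nabla g}.
\]
For the first term, apply Lemma \ref{linear} to each $g_k$ in \eqref{g}, with $t=r_k^{1/12}$. This bounds it by $C\xi\sum_kr_k^{-5/12}\le C\xi^{-3/2}$. For the second, apply Lemma \ref{linear} in the wired domain, conditionally on $\mathcal T$, with $t=\xi^{1/2}$. This bounds it by $C\xi^{1/2}R^{1/2}\xi^{-5}=C\xi^{-1/2}$.

Each bound fails with probability at most $Ce^{-c\xi^2}$. By Markov's inequality, fewer than $\frac14N\xi^{-C_3}$ holes fail, except with probability $C\xi^{C_3}e^{-c\xi^2}$.

For each remaining favorable hole, adding $\psi_i$ to $\eta$ lowers $\frac12\|\eta\|^2$ by at least $c\ln^{3/2}\xi$. The $\psi_i$ are supported on disjoint sets of edges, so these gains add. Returning to $U$ through \eqref{trunc} costs at most $2\varepsilon L^2$. Taking $C_2$ large gives the stated count and probability.
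\end{proof}

\begin{proof}[Proof of Theorem 1]
Take $\kappa=1/C_2$ and $k=1$ in Lemma \ref{many}. Here $\ln L$ is comparable to $\ln\xi$, so $\varepsilon L^2\le1$ for large $\xi$.
\end{proof}

We now let the number of dislocations adjust to the core energy.

\begin{theorem}
There is an absolute constant $C$ such that, for all $u>0$ and $E_c\ge0$, with probability tending to one as $L\to\infty$, every ground state has
\[
\rho\ge\exp\big[-C\big(1+1/u+E_c^{2/3}\big)\big].
\]
\end{theorem}

\begin{proof}
Choose $\ln\xi$ to be a large multiple of $1+1/u+E_c^{2/3}$, so that each pair in Lemma \ref{many} gains at least $2E_c+1$. Let
\[
\Phi=U(0)-\min_a\Big[U(a)+E_c\sum|m|\Big]\ge0.
\]
Since $\varepsilon$ is smaller than any fixed power of $1/\xi$, Lemma \ref{many} gives $\E\Phi\ge2\delta L^2$ with $\delta=\xi^{-C_2}/8$. Changing one phase changes $\Phi$ by at most $4$. By McDiarmid's inequality, $\Phi\ge\delta L^2$ with probability tending to one.

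A dilute configuration cannot gain this much. For fixed $a$, \eqref{U} bounds $U(0)-U(a)$ by $F_\infty(\gamma)-F_\infty(\gamma+\theta)$. This has mean zero and bounded differences, so it reaches $\delta L^2$ with probability at most $e^{-c\delta^2L^2}$.

For $\rho_0\le1$, there are at most $e^{C\sqrt{\rho_0}L^2}$ charge configurations of density at most $\rho_0$. Given $m$, the form $a$ is determined up to integer gradients by two winding numbers. Changing these by $(k_1,k_2)$ adds the constant form $(k_1,k_2)/L$ to $\beta$. A ground state has $\frac12\|\beta\|_0^2\le U(0)\le L^2$, which leaves at most $CL^2$ choices. A union bound now excludes $\rho\le\rho_0$ when $\rho_0$ is a small multiple of $\delta^4$.
\end{proof}

In particular, if $\ln(1/\rho)$ grows as $E_c^\alpha$ at large $E_c$ in the model \eqref{H}, then $\alpha\le2/3$ at every pinning strength. This agrees with the prediction of Ref.~\cite{LG}. If the loop model is in the same universality class, the fitted value $0.74(3)$ of Ref.~\cite{ZL} cannot be its asymptotic exponent.

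\paragraph{Conclusion and Outlook}
We have shown that the medium \eqref{H} has no stable dislocation-free phase at zero temperature, for any pinning strength and any finite core energy. Widely separated pairs gain at least a constant times $\ln^{3/2}L$, and the constant does not depend on the disorder strength. In the proof, one factor of $\ln\xi$ counts distances from the core and a second counts the sizes of cycles. The entropy that a large sample can afford limits the modulation to $\lambda\sim(\ln\xi)^{-1/2}$.

Our bounds go in the direction that implies instability. We have not proved the reverse bounds, which would fix the powers $3/2$ and $2/3$ exactly. The required size $L\ge e^{C/u}$ is also far larger than the unbinding length predicted at weak pinning \cite{LG}. Finally, the exact sampling uses the parabolic shape of the wells. The cosine potential, the fully-packed loop model itself and positive temperature are not covered, and would need a substitute for Lemma \ref{sample}.

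\end{document}
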